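\documentclass[a4paper,onecolumn,11pt]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{Tight entropy bounds from robust decompositions of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Variational Monte Carlo for ground states rests on a functional that is an upper bound for every trial state,
can be sampled with polynomially many evaluations of that state, and is exact at its minimum.
We construct a free-energy functional with the same three properties, up to an exponentially small offset.
Moussa's robust decompositions bound von Neumann entropy from below by measuring $w$ of $n$ qubits outside the computational basis, at a cost exponential in $w$.
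We show that for typical states with $n-O(\log n)$ bits of entropy, his density and hybrid bounds certify only $w+O(\log n)$ bits, whichever decomposition is used.
We give a bound with $w=2$ that is tight for every mixed state.
It replaces the simulation of a measurement by a chain of auxiliary trial states whose mismatches are sampled and subtracted from the entropy,
and its tightness comes from the feedback reduction behind the recent solution of the unitary synthesis problem.
The free-energy estimator is unbiased, needs $O(n^3)$ evaluations of unconstrained functions per entropy sample, and has zero variance at the Gibbs state.
\end{abstract}

\section{Introduction}

Machine learning has supplied variational Monte Carlo (VMC) \cite{McMillan} with trial states that can approximate any wave function \cite{CarleoTroyer,Sharir}.
At zero temperature, this flexibility can be used in full.
The energy of any trial state is an upper bound, it is easy to sample, and its only systematic error is the error of the trial state.
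Classical statistical mechanics is in the same position, because an autoregressive model gives direct access to its own Shannon entropy \cite{WuWangZhang}.
Quantum systems at finite temperature are the exception.
Their free energy contains the von Neumann entropy, which depends on the spectrum of an exponentially large matrix.

Any finite-temperature VMC method must therefore be judged by two questions:
\begin{enumerate}
\item Which mixed states can it represent, if its variational functions are flexible enough?
\item \label{q2} For which of them can it sample a tight lower bound on the entropy with polynomially many evaluations of those functions?
\end{enumerate}
The robust decompositions of Moussa \cite{Moussa} represent all states.
His entropy bounds use observables of low \emph{quantum weight}, meaning that only a few qubits are measured outside the computational basis.
They are tightened by raising the weight $w$ at a cost exponential in $w$, so they leave an error that no improvement of the variational functions can remove.

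The purpose of this paper is to show that the answer to question \ref{q2} can also be ``all states''.
We construct an entropy bound of quantum weight two that is valid for arbitrary variational functions and can be made tight for every mixed state.
We also show that Moussa's density and hybrid bounds need weight $n-O(\log n)$ to do the same on $n$ qubits.
There are no assumptions on geometry, temperature, or sign structure.
As in Ref.\@ \cite{Moussa} and in ground-state VMC, cost is counted in evaluations of the variational functions.
We do not claim that the optimal functions are always small or easy to find.

\subsection{Finite-temperature VMC methods}

There are three established ways around the entropy problem.
The first replaces von Neumann entropy by the second R\'enyi entropy \cite{LuGiudiceCirac}, which changes the minimizing state.
The second applies a parameterized unitary to a classical distribution, so that the entropy is known exactly.
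The unitary is either a quantum circuit \cite{MartynSwingle,betaVQE}, which must be run or simulated, or a change of coordinates \cite{XieZhangWang}, which is a restricted family.
The variational bound is no longer guaranteed once the constraints that enforce unitarity are relaxed \cite{Cochran}.
The third bounds the entropy from below by data processing, as in the work of Kim \cite{Kim} and Moussa \cite{Moussa}.
Variational formulas with an auxiliary observable \cite{Goldfeld} bound the entropy from above, which is the wrong direction for this purpose.

Our starting point is Moussa's hybrid bound.
It treats a mixed state as an ensemble of labelled pure states and bounds its entropy by the information that measurements reveal about the label, one bit at a time.
We keep this structure, estimate the information with a variational decoder in the manner of Barber and Agakov \cite{BarberAgakov}, and remove the restriction on the measurements.

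\subsection{Variational circuit simulation}

A circuit that is too expensive to simulate directly can be followed by fitting a trial state to each of its intermediate states \cite{Jonsson,WangFu}.
The summed mismatch between consecutive states is the Feynman--Kitaev variational principle \cite{McClean}, and such residuals bound the accumulated error \cite{Lawrence}.
Each mismatch can be sampled with bounded variance when the states are normalized and directly sampleable \cite{VandenNest}.
We apply these ideas to a circuit that is itself variational and whose only role is to certify entropy.

General probabilistically checkable proofs \cite{BFL} can also verify exponentially long calculations with few queries, but they consist of error-correcting encodings of those calculations.
Our certificates consist of wave functions and single-qubit rotations, and the resulting bound degrades only in proportion to their mean-square errors.

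\subsection{Unitary synthesis}

A chain of trial states is useful only if it is short, whereas standard decompositions of a general measurement have exponentially many steps \cite{Shende}.
Aaronson and Kuperberg \cite{AK} asked whether polynomially many steps suffice when a circuit can query an arbitrary classical function.
OpenAI recently proved that they do \cite{OpenAI}, by feeding some outputs of a unitary back into its inputs to lower its dimension.
Berry, Rawat, Simon, and Low \cite{Berry} made this construction much more efficient and arbitrarily accurate.

This feedback reduction is the reason that our bound is tight, and we do not claim it as new.
We need an exact version with continuous gates, and we give a short self-contained derivation.
It keeps only the first-order terms of the encodings in Ref.\@ \cite{OpenAI} and follows a trace norm instead of an operator error,
which avoids the matrix concentration and power-sum phases used there.
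Its last step, from approximate to exact circuits by amplitude amplification, has precedents in Refs.\@ \cite{Cao,YuanZiZhang}.

\section{Entropy certificates}

We consider $n$ qubits and write $N=2^n$ and $S(\rho)=-\tr(\rho\ln\rho)$, with $S(p)$ for the Shannon entropy of a distribution $p$.
Every pure state on $m$ qubits has a robust decomposition $\phi(y)=\prod_j\phi(y_j|y_{<j})$ in which each $\phi(\cdot|y_{<j})$ is a unit vector in $\mathbb{C}^2$.
With $m$ evaluations of these vectors we can compute an amplitude or draw an exact sample from $|\phi(y)|^2$.
All pure states below are given in this form, and all distributions are given by conditional probabilities.
The trial state is a hybrid decomposition \cite{Moussa},
\begin{equation}\label{hybrid}
 \rho=\sum_{z\in\{0,1\}^n}p(z)\ket{\psi_z}\bra{\psi_z},
\end{equation}
where the states $\psi_z$ need not be orthogonal.

A \emph{multiplexed gate} applies to one target qubit a matrix in $U(2)$ that is an arbitrary function of the computational basis state of the other qubits.
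A robust decomposition is thus a state preparation by $m$ multiplexed gates.
A \emph{layout} is a fixed list of $L$ targets among $m\ge n$ qubits, the last $m-n$ of which are workspace.
Given a layout and a cutoff $\Lambda\ge1$, a \emph{certificate} consists of the following for each label bit $k=1,\dots,n$:
\begin{itemize}
\item multiplexed gates $G_{k,1},\dots,G_{k,L}$ on the layout, which may depend on $z_{<k}$ but not on the rest of $z$;
\item auxiliary $m$-qubit states $\phi^z_{k,1},\dots,\phi^z_{k,L}$, which may depend on all of $z$;
\item a decoder $q_k(z_k|y,z_{<k})\ge e^{-\Lambda}$, which is a distribution on one bit for each $m$-bit string $y$ and prefix $z_{<k}$.
\end{itemize}
Every constraint here involves a single bit or qubit, so all of these objects can be built from unconstrained machine-learning models.
We set $\phi^z_{k,0}=\psi_z\otimes\ket{0}$ and define a decoding cost and a residual,
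\begin{align}
 c_k&=-\sum_z p(z)\sum_y|\phi^z_{k,L}(y)|^2\ln q_k(z_k|y,z_{<k}),\notag\\
 r_k&=L\sum_z p(z)\sum_{t=1}^L\|\phi^z_{k,t}-G_{k,t}\phi^z_{k,t-1}\|^2 .
\end{align}
For any $0<\gamma\le1$, the certified entropy is
\begin{equation}\label{bound}
 S_-=S(p)-\sum_{k=1}^n\left[(1+\gamma)c_k+(1+\gamma^{-1})\Lambda r_k\right].
\end{equation}

Our main result has three parts.
\begin{enumerate}
\item[(a)] \emph{Validity.} Every hybrid decomposition and every certificate satisfy $S_-\le S(\rho)\le S(p)$.
\item[(b)] \emph{Efficiency.} $S_-$ has an unbiased estimator that uses $O(m)$ function evaluations per sample and has standard deviation $O(n\Lambda L^2/\gamma)$.
It is also a sum of expectation values of quantum weight at most two in robustly decomposed states.
\item[(c)] \emph{Tightness.} For each $n$ there is one layout with $m,L=O(n^3)$ on which every $n$-qubit state $\rho$ has a hybrid decomposition and a certificate with
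\begin{equation}\label{tight}
 S(\rho)-4ne^{-\Lambda}\le S_-\le S(\rho)=S(p).
\end{equation}
\end{enumerate}
The layout does not depend on the accuracy, and $\Lambda=n$ already makes the gap exponentially small.
We derive (a) in Sec.\@ \ref{validity}, (b) in Sec.\@ \ref{sampling}, and (c) in Secs.\@ \ref{reduction} and \ref{tightness}.

\subsection{Valid certificates}\label{validity}

Let $y^{(k)}$ be the outcome of actually running the $k$th circuit on $\phi^z_{k,0}$ and measuring in the computational basis.
Since each $\psi_z$ is pure, $S(\rho)$ is the mutual information between the label $z$ and the quantum system $\mathcal{A}$, and it is at most $S(p)$.
Once $z_{<k}$ is fixed, the $k$th circuit is a fixed measurement on $\mathcal{A}$.
The chain rule and data processing \cite{Wilde} give
\begin{align}\label{chain}
 S(\rho)=\sum_k I(z_k:\mathcal{A}\,|\,z_{<k})&\ge\sum_k I(z_k:y^{(k)}\,|\,z_{<k})\notag\\
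 &\ge S(p)+\sum_k\Ex\ln q_k(z_k|y^{(k)},z_{<k}),
\end{align}
where the last step bounds a conditional entropy by a cross entropy.
The right-hand side of the first line is Moussa's hybrid bound when the measurements have low quantum weight.

We cannot sample $y^{(k)}$, so we compare the true output $\chi^z=G_{k,L}\cdots G_{k,1}\phi^z_{k,0}$ with the last auxiliary state.
The gates are unitary, so their difference telescopes,
\begin{equation}\label{telescope}
 \|\chi^z-\phi^z_{k,L}\|\le\sum_{t=1}^L\|\phi^z_{k,t}-G_{k,t}\phi^z_{k,t-1}\| ,
\end{equation}
and the Cauchy--Schwarz inequality gives $\Ex_z\|\chi^z-\phi^z_{k,L}\|^2\le r_k$.
Let $f$ be the diagonal operator with entries $-\ln q_k(z_k|y,z_{<k})\in[0,\Lambda]$. Then
\begin{equation}\label{transfer}
 \|\sqrt f\chi^z\|^2\le(1+\gamma)\|\sqrt f\phi^z_{k,L}\|^2+(1+\gamma^{-1})\Lambda\|\chi^z-\phi^z_{k,L}\|^2 .
\end{equation}
The average of the left-hand side over $z$ is $-\Ex\ln q_k$ in Eq.\@ (\ref{chain}), which proves (a).
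When the auxiliary states are exact and the decoders approach the posterior distributions, the limits $\gamma\to0$ and $\Lambda\to\infty$ recover the hybrid bound for the same measurements.

\subsection{Sampled certificates}\label{sampling}

Fix $z$, $k$, and $t$, and write $u=\phi^z_{k,t}$ and $v=G_{k,t}\phi^z_{k,t-1}$.
An amplitude of $v$ needs two amplitudes of $\phi^z_{k,t-1}$ and one $2\times2$ matrix.
The gate preserves the distribution of its control bits, so we sample from $|v|^2$ by sampling from $|\phi^z_{k,t-1}|^2$ and redrawing the target bit.

To estimate $S_-$, we draw $z$ from $p$, draw $k$ and $t$ uniformly, draw $y$ from $|\phi^z_{k,L}|^2$, and draw $y'$ from $(|u|^2+|v|^2)/2$. The estimator is
\begin{equation}\label{estimator}
 \hat S=-\ln p(z)+n(1+\gamma)\ln q_k(z_k|y,z_{<k})-n(1+\gamma^{-1})\Lambda L^2\,\frac{2|u(y')-v(y')|^2}{|u(y')|^2+|v(y')|^2}.
\end{equation}
The fraction lies in $[0,4]$ and averages over $y'$ to $\|u-v\|^2$, so $\Ex\hat S=S_-$.
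The first term has root-mean-square value at most $\ln N+\sqrt2$, because it exceeds $\ln N+s$ with probability at most $e^{-s}$.
The other two terms are bounded in magnitude by $2n\Lambda$ and $8n\Lambda L^2/\gamma$.
The last term has a fixed sign, so its variance is also at most $8n\Lambda L^2/\gamma$ times the magnitude of its mean and vanishes with the residuals.

The decoding costs and $S(p)$ involve only computational basis measurements.
For a residual, the state $(\ket0\otimes\phi^z_{k,t-1}+\ket1\otimes\phi^z_{k,t})/\sqrt2$ inherits a robust decomposition by preparing the extra qubit first.
In this state, $\|u-v\|^2$ is the expectation value of
\begin{equation}
 2-2\left(\ket1\bra0\otimes G_{k,t}+\ket0\bra1\otimes G_{k,t}^\dag\right),
\end{equation}
which is diagonal on all qubits except the extra qubit and the target.
Only these two qubits have to survive in the noisy circuit model of Ref.\@ \cite{Moussa}. This proves (b).

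\subsection{Dimension reduction}\label{reduction}

Tightness requires a short circuit that measures in the eigenbasis of $\rho$.
We build it from operations that lower a dimension $M\le N$ to $M-d$, where $1\le d<M$.
A \emph{merge} is specified by an ordered list of $d$ coordinates to remove and unit vectors $\xi_1,\dots,\xi_d\in\mathbb{C}^{M-d}$.
With the kept coordinates listed first, it defines the $(M-d)\times M$ matrices
\begin{equation}\label{merge}
 E(\lambda)=\begin{pmatrix}I&(-1)^{\lambda\cdot1}\xi_1&\cdots&(-1)^{\lambda\cdot d}\xi_d\end{pmatrix}
 \quad\text{for}\quad\lambda\in\{0,1\}^n,
\end{equation}
where $\lambda\cdot i$ is the inner product of $\lambda$ with the binary digits of $i$.
We show that for every $M\times M$ matrix $Y$ there are two merges, $E$ and $E'$, with
\begin{equation}\label{merge_bound}
 \Ex_\lambda\|E'(\lambda)\,Y E(\lambda)^\dag\|_1\ge(1-3\delta^2)\|Y\|_1\quad\text{for}\quad\delta=d/M ,
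\end{equation}
where $\lambda$ is uniform and $\|\cdot\|_1$ is the trace norm.
The dimension falls at first order in $\delta$, while the trace norm falls only at second order.
In this subsection, $\|\cdot\|$ is the Frobenius norm.

We normalize $\|Y\|_1=1$ and use the polar decomposition to write $Y=ba^\dag$ with $b=Ua$, $U$ unitary, and $\|a\|=\|b\|=1$.
We choose $s$ and $s'$ independently and uniformly modulo $M$, and remove the input coordinates $s+1,\dots,s+d$ and the output coordinates $s'+1,\dots,s'+d$.
With kept coordinates first,
\begin{equation}
 U=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad a=\begin{pmatrix}a_0\\a_1\end{pmatrix},\qquad b=\begin{pmatrix}b_0\\b_1\end{pmatrix}.
\end{equation}
For a diagonal matrix $Z$ of $d$ independent uniform phases, we define
\begin{equation}\label{first_order}
 \tilde a=a_0+C^\dag Z^\dag a_1\quad\text{and}\quad\tilde b=b_0+BZb_1 .
\end{equation}
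Writing $a_{[j]}$ for row $j$ of $a$, the average over $Z$ gives
\begin{equation}
 \Ex_Z\|D^\dag Z^\dag a_1\|^2=\sum_{i=1}^d\|a_{[s+i]}\|^2\sum_{j=1}^d|U_{s'+i,s+j}|^2 .
\end{equation}
Averaging over $s'$ turns the inner sum into $\delta$, and averaging over $s$ then gives $\delta^2$.
The same calculation with $s$ and $s'$ exchanged applies to $DZb_1$.
Since $\Ex Z=0$, $CC^\dag=I-DD^\dag$, and $B^\dag B=I-D^\dag D$, we obtain
\begin{equation}\label{second_order}
 \Ex\|D^\dag Z^\dag a_1\|^2=\Ex\|DZb_1\|^2=\delta^2\quad\text{and}\quad\Ex\|\tilde a\|^2=\Ex\|\tilde b\|^2=1-\delta^2 .
\end{equation}

Next we show that $\tilde a$ and $\tilde b$ are nearly related by a unitary.
For any $d\times M$ matrix $g$, we apply $U$ to $a+U^\dag\binom{0}{Z^\dag a_1}+\binom{0}{Zb_1+g}$ and find
\begin{equation}\label{feedback}
 U\begin{pmatrix}\tilde a\\a_1+D^\dag Z^\dag a_1+Zb_1+g\end{pmatrix}
 =\begin{pmatrix}\tilde b+Bg\\b_1+Z^\dag a_1+DZb_1+Dg\end{pmatrix}.
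\end{equation}
The lower input block equals $Z$ times the lower output block if
\begin{equation}\label{g}
 g=(I-ZD)^{-1}\left(ZDZb_1-D^\dag Z^\dag a_1\right).
\end{equation}
The inverse exists almost surely, since $I-\zeta ZD$ is singular for only finitely many $\zeta$.
The two lower blocks then have the same Gram matrix, so by unitarity the two upper blocks do too.
Hence $\tilde b+Bg=\tilde U\tilde a$ for a unitary $\tilde U$, and
\begin{equation}\label{overlap}
 \|\tilde b\tilde a^\dag\|_1\ge\mathrm{Re}\,\tr\big[(\tilde U\tilde a)^\dag\tilde b\big]=\tfrac12\left(\|\tilde a\|^2+\|\tilde b\|^2-\|Bg\|^2\right).
\end{equation}

It remains to bound $Bg$.
Any matrix $X$ with $d$ rows satisfies $\|BX\|^2=\|X\|^2-\|ZDX\|^2$, so $\sum_{j\ge0}\|B(ZD)^jX\|^2\le\|X\|^2$.
Parseval's identity on circles of radius less than one, followed by Fatou's lemma, gives
\begin{equation}
 \Ex_\zeta\|B(I-\zeta ZD)^{-1}X\|^2\le\|X\|^2
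\end{equation}
for a uniform phase $\zeta$.
Replacing $Z$ by $\zeta Z$ preserves its distribution and changes the two terms in the last factor of Eq.\@ (\ref{g}) only by scalar phases.
The triangle inequality and Eq.\@ (\ref{second_order}) then give $\Ex\|Bg\|^2\le(2\delta)^2$, and Eq.\@ (\ref{overlap}) becomes $\Ex\|\tilde b\tilde a^\dag\|_1\ge1-3\delta^2$.

For each $\lambda$, multiplying the $i$th phase in $Z$ by $(-1)^{\lambda\cdot i}$ also preserves the distribution of $Z$.
Some fixed choice of $s$, $s'$, and $Z$ therefore satisfies the same bound on average over $\lambda$ alone.
For this choice, Eq.\@ (\ref{first_order}) has the form $\tilde a=E(\lambda)a$ and $\tilde b=E'(\lambda)b$, where the vectors $\xi_i$ are the columns of $C^\dag Z^\dag$ and of $BZ$ respectively.
These columns have norm at most one.
The left-hand side of Eq.\@ (\ref{merge_bound}) is convex in each column separately, so we can replace them one at a time by unit vectors without decreasing it.
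This proves Eq.\@ (\ref{merge_bound}).

\subsection{Tight certificates}\label{tightness}

A merge is implemented by $4n$ multiplexed gates on an old register, a new register, and an index register of $n$ qubits each.
Starting from $\ket x\ket0\ket0$, each of the following stages takes $n$ gates.
\begin{enumerate}
\item Write $i$ in the index register if $x$ is the $i$th removed coordinate, and leave it at zero if $x$ is kept.
\item Prepare the new register in the state $\xi_i$ if $x$ is removed, and in the basis state assigned to $x$ if it is kept.
\item Erase $x$, which is now a function of the other two registers.
\item Apply Hadamard gates to the index register.
\end{enumerate}
The result is the isometry $N^{-1/2}\sum_\lambda E(\lambda)\otimes\ket\lambda$, and the old register is free for reuse.
The targets do not depend on the merge, so each merge may be chosen as a function of all earlier values of $\lambda$.

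Let $\mu$ be the smallest power of two that is at least $5n$.
Starting from $M=N$, we remove $d=\lfloor M/\mu\rfloor$ coordinates at a time until $M\le\mu$.
Each step has $1/(2\mu)\le\delta\le1/\mu$, and $\sum\delta\le-\sum\ln(1-\delta)\le\ln N$.
There are thus at most $2\mu\ln N=O(n^2)$ steps, and
\begin{equation}
 \prod(1-3\delta^2)\ge1-\frac{3\ln N}{\mu}>\frac12 .
\end{equation}
Given an $N\times N$ matrix $Y$, we apply Eq.\@ (\ref{merge_bound}) at every step and for every history $\boldsymbol\lambda$.
This produces circuits $W$ and $W'$ whose accumulated merges $\mathbf E(\boldsymbol\lambda)$ and $\mathbf E'(\boldsymbol\lambda)$ give matrices $Y_{\boldsymbol\lambda}=\mathbf E'Y\mathbf E^\dag$ with $\Ex\|Y_{\boldsymbol\lambda}\|_1\ge\|Y\|_1/2$.
Let $J$ apply the polar unitary $J_{\boldsymbol\lambda}$ of $Y_{\boldsymbol\lambda}$, controlled on $\boldsymbol\lambda$.
It acts on at most $\mu$ dimensions, so Givens rotations in Gray-code order implement it with a fixed layout of $O(\mu^2)$ multiplexed gates \cite{Vartiainen}.
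The circuit $W'^\dag JW$ has $O(n^3)$ gates and qubits.
Its block between zero workspace states is $\Gamma=\Ex\,\mathbf E'^\dag J_{\boldsymbol\lambda}\mathbf E$, and
\begin{equation}\label{support}
 \tr(\Gamma^\dag Y)=\Ex\|Y_{\boldsymbol\lambda}\|_1\ge\tfrac12\|Y\|_1 .
\end{equation}

The blocks of all circuits on this layout form a compact set.
Any unitary $U$ satisfies $\mathrm{Re}\,\tr(U^\dag Y)\le\|Y\|_1$, so by Eq.\@ (\ref{support}) no hyperplane strictly separates $U/2$ from this set.
By Carath\'eodory's theorem, $U/2=\sum_j\omega_j\Gamma_j$ is a convex combination of at most $2N^2+1$ blocks.
We prepare $\sum_j\sqrt{\omega_j}\ket j$ on $2n+2$ more workspace qubits, let every gate depend on $j$, and undo the preparation.
The resulting circuit $Q$ has the block $\Gamma=U/2$ exactly.
We finish with one round of oblivious amplitude amplification \cite{OAA}.
If $\Pi$ projects onto zero workspace, then $2\Pi-I$ is a single multiplexed gate, and the block of $-Q(2\Pi-I)Q^\dag(2\Pi-I)Q$ is $3\Gamma-4\Gamma\Gamma^\dag\Gamma=U$.
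A unitary block leaves no amplitude outside the zero workspace.
We therefore have one layout with $m,L=O(n^3)$ on which every $n$-qubit unitary is realized exactly,
\begin{equation}\label{synthesis}
 G_L\cdots G_1(\psi\otimes\ket0)=U\psi\otimes\ket0\quad\text{for all }\psi .
\end{equation}

To prove (c), we take Eq.\@ (\ref{hybrid}) to be a spectral decomposition of $\rho$, so that $S(p)=S(\rho)$.
For every $k$ we use the circuit in Eq.\@ (\ref{synthesis}) with $U\psi_z=\ket z$, and we take its intermediate states as the auxiliary states.
Then $r_k=0$ and $\phi^z_{k,L}=\ket z\otimes\ket0$.
The decoder that assigns probability $1-e^{-\Lambda}$ to the $k$th measured bit has $c_k=-\ln(1-e^{-\Lambda})\le2e^{-\Lambda}$, which gives Eq.\@ (\ref{tight}).

This certificate is stable.
Suppose that each auxiliary state, and the action of each gate on its exact input, is approximated with an error of at most $\eta$ in root mean square over $z$.
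The triangle inequality gives $r_k\le9L^2\eta^2$, and the inequality used in Eq.\@ (\ref{transfer}) gives $c_k\le4e^{-\Lambda}+2\Lambda\eta^2$.
Inverse-polynomial mean-square accuracy of the models is therefore enough.

\subsection{Free energy and entanglement}

Let $H$ be a Hamiltonian with sparse, efficiently computable rows, as in ordinary VMC.
Let $\rho_T$ be its Gibbs state at temperature $T$ and $F=-T\ln\tr\,e^{-H/T}$ its free energy.
From (a) and the identity $\tr(\rho H)-TS(\rho)=F+TS(\rho\|\rho_T)$ for the relative entropy, we obtain
\begin{equation}\label{free_energy}
 F_+\coloneqq\tr(\rho H)-TS_-\ge F+TS(\rho\|\rho_T) ,
\end{equation}
and by (c) the minimum of $F_+$ is at most $F+4Tne^{-\Lambda}$.
Minimizing $F_+$ thus determines both the free energy and the Gibbs state.
With $x$ drawn from $|\psi_z|^2$, an unbiased estimator is
\begin{equation}
 \hat F=\mathrm{Re}\,\frac{(H\psi_z)(x)}{\psi_z(x)}-T\hat S .
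\end{equation}
Its first term has second moment at most $\|H\|^2$.
At $\gamma=1$, a standard error $\epsilon$ therefore needs a number of samples that is polynomial in $n$, $\Lambda$, $\|H\|/\epsilon$, and $T/\epsilon$, for every trial state and certificate.
For the tight certificate of $\rho_T$, the first term is an eigenvalue $E_z$, the residuals vanish, and $E_z+T\ln p(z)=F$.
Every sample then has the same value, so the zero-variance principle of ground-state VMC holds as well.

Chains of auxiliary states also apply when we are not free to choose the decomposition.
Let $\Psi$ be any robustly decomposed pure state on two sets of $n$ qubits, with marginal $\rho$ on the first set.
We apply a separate circuit to each set and its own workspace, follow the $2L$ gates with auxiliary states, and require the last state to be $\sum_z\sqrt{p(z)}\ket{z,0}\ket{z,0}$ for some $p$.
Let $r$ be $2L$ times the sum of the squared mismatches, which we sample as before.
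As in Eq.\@ (\ref{telescope}), the true output is within $\sqrt r$ of the last state, so their marginals are within trace distance $\sqrt r$.
The same bound holds for their sorted spectra, which are those of $\rho$ and $p$.
For $r\le1/4$, the Fannes--Audenaert inequality \cite{Audenaert} gives
\begin{equation}
 |S(\rho)-S(p)|\le\sqrt r\ln N+h(\sqrt r),
\end{equation}
where $h$ is the binary entropy.
The Schmidt decomposition and Eq.\@ (\ref{synthesis}) achieve $r=0$.
The entanglement entropy of every such state is thus certified from both sides with no gap.

\section{Analytical examples}

The general layout is a worst case, and (a) and (b) hold for shorter ones.
Classical states and pure states need no gates at all.
For a product of independent systems, the circuit for a label bit can act on its own system only, which makes $S_-$ additive.
We now give an example with a small certificate, an example that separates our bound from the earlier ones, and an example showing that some certificate is necessary.

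\subsection{Ising example}

The quantum test case of Ref.\@ \cite{Moussa} is the transverse-field Ising chain, for which free-energy errors below about $0.2\%$ of the energy scale were reported.
We take open boundaries and the computational basis along the field, $H=\alpha\sum_jZ_j-\sum_jX_jX_{j+1}$, where $X_j$ and $Z_j$ are Pauli operators.
This is a free-fermion Hamiltonian \cite{Pfeuty}, so $H=U^\dag(\sum_j\epsilon_jZ_j)U$ for a product $U$ of $O(n^2)$ rotations $e^{i\theta Z_j}$ and $e^{i\theta X_jX_{j+1}}$.
A rotation of the second type is $e^{i\theta X_j}$ between two controlled-NOT gates from qubit $j$ to qubit $j+1$, so $L=O(n^2)$ with no workspace.

We choose $\psi_z=U^\dag\ket z$ and a product distribution $p$.
Every intermediate state is a fermionic Gaussian state up to one controlled-NOT gate, which maps prefixes of bit strings to prefixes.
Its conditional probabilities and amplitudes, including their phases, are computable in polynomial time \cite{TerhalDiVincenzo,BravyiGosset}.
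Thus $F_+$ is within $4Tne^{-\Lambda}$ of $F$ at every field and temperature, using only polynomial-time functions.

\subsection{Random-subspace example}

Let $P$ project onto a Haar-random subspace $V$ of dimension $K=\lfloor N/n^3\rfloor$, and let $\rho=P/K$.
Its entropy is $n-O(\log n)$ bits, and Eq.\@ (\ref{tight}) certifies it at quantum weight two.
We show that, with probability tending to one as $n\to\infty$, the density and hybrid bounds of Ref.\@ \cite{Moussa} at weight $w$ certify at most $w+O(\log n)$ bits for \emph{every} decomposition of $\rho$.

The density bound starts from $\rho=R(\sigma)$, where $\sigma$ is a state on $n-1$ qubits and the channel $R$ has Kraus operators $R_\nu=\sum_y\ket{\beta_\nu(y)}\otimes\ket y\bra y$ with $\beta_\nu(y)\in\mathbb{C}^2$.
It adds the mean entropy change of a $w$-qubit cluster, which is at most $w$ bits, to a lower bound on $S(\sigma)$.
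It is enough to show that $\sigma$ must be pure.

Almost surely, $V$ has two properties.
First, each of its nonzero vectors has fewer than $K$ zero entries, because all maximal minors of a basis are nonzero.
Second, for any choice of the distinguished qubit, $u,v\in V$ are linearly dependent whenever $u(0,y)v(1,y)=u(1,y)v(0,y)$ for all $y$.
The subspaces that violate the second property are the image of a closed subvariety of a flag variety, so they have measure zero as soon as one subspace satisfies it.
The polynomials of degree less than $K$ in the integer index $x$ are such a subspace.
Indeed, if $u(x)v(x+2^j)-u(x+2^j)v(x)$ has $N/2>2K-2$ zeros, then it vanishes identically, and the rational function $u/v$ is periodic and therefore constant.

Each $R_\nu$ maps the support of $\sigma$ into $V$.
We choose $a$ in this support and $\nu$ with $R_\nu a\ne0$.
By the first property, $\beta_\nu(y)=0$ for fewer than $K/2$ values of $y$.
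By the second, any other $b$ in the support satisfies $R_\nu(b-\kappa a)=0$ for some scalar $\kappa$, so $b-\kappa a$ is supported on those values of $y$.
Every $R_{\nu'}(b-\kappa a)$ then has more than $N-K\ge K$ zero entries and must vanish.
Since $R$ preserves trace, $b=\kappa a$, and $\sigma$ is pure.
Ref.\@ \cite{Moussa} also allows $R$ to be split into several few-qubit operations with separate bounds.
With $\sigma$ pure and polynomially many operations on at most $n/2$ qubits each, that form has $N\,\mathrm{poly}(n)$ parameters.
This is fewer than the $2K(N-K)$ needed for $V$, so it almost surely cannot represent $\rho$.

The hybrid bound is $\sum_kI(z_k:y^{(k)}|z_{<k})$, where each measurement reads all but $w$ qubits in the computational basis and is otherwise arbitrary.
We use an information-locking argument \cite{HLSW}.
Set $K'=2^wn^3$, and assume $K'\le K$ since the claim is otherwise trivial.
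We first show that, with high probability,
\begin{equation}\label{locking}
 \tr(O\tau)-\tr(O)/N\le5/n
\end{equation}
for all states $\tau\le P/K'$ and all Hermitian contractions $O$ that are diagonal on all but $w$ qubits.

It suffices to treat the extreme points $\tau=WXX^\dag W^\dag/K'$, where $W$ is a Haar-random unitary that maps $\mathbb{C}^K$ to $V$ and $X$ is a $K\times K'$ isometry.
For fixed $X$ and $O$, the left-hand side of Eq.\@ (\ref{locking}) has mean zero and is $2/\sqrt{K'}$-Lipschitz in $W$ in the Frobenius norm.
A $\kappa$-Lipschitz function on $U(N)$ exceeds its mean by $t$ with probability $e^{-\Omega(Nt^2/\kappa^2)}$ \cite{Meckes}, which here is $e^{-\Omega(NK'/n^2)}$ for $t=1/n$.
We take nets of radius $1/n$ for $X/\sqrt{K'}$ in the Frobenius norm and for $O$ in the operator norm.
Including the choice of $w$ qubits, the logarithm of their combined size is at most
\begin{equation}
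 (2KK'+2^wN)\ln(3n)+n=o(NK'/n^2).
\end{equation}
Moving to the nearest net points changes the left-hand side by at most $4/n$, so a union bound gives Eq.\@ (\ref{locking}), simultaneously for all $w$.

In any hybrid decomposition, the state conditioned on $z_{\le k}$ is at most $\rho/p(z_{\le k})$.
The prefixes with $p(z_{\le k})<2^{-k}/n$ have total probability at most $1/n$.
If $2^k\le K/(nK')$, then all other prefixes have conditional states that satisfy Eq.\@ (\ref{locking}), and their measurement statistics are close to those of $I/N$.
The distribution of $(z_{\le k},y^{(k)})$ is then within total variation distance $4/n$ of one in which $y^{(k)}$ is independent of $z_k$ given $z_{<k}$.
A change of $t\le1/2$ in total variation changes the conditional entropy of a bit by at most $h(t)$ \cite{AlhejjiSmith}, so these values of $k$ contribute at most $nh(4/n)=O(\log n)$ in total.
There are $w+O(\log n)$ other values of $k$, and each contributes at most one bit.

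\subsection{Black-box example}

Finally, a standard collision argument shows that no estimator can succeed from the trial state alone.
Suppose that an algorithm makes $\ell$ evaluations of Eq.\@ (\ref{hybrid}), has no other information about the state, and returns a valid lower bound on $S(\rho)$ with probability at least $2/3$ for every input.
Let $p$ be uniform and $\psi_z(x)=\pm N^{-1/2}$ with independent random signs.
Then $\Ex\,\tr\rho^2\le2/N$, so the entropy is typically $\ln N-O(1)$.
If each $\psi_z$ is instead drawn from a pool of $3\ell^2$ random sign patterns, the entropy is at most $\ln(3\ell^2)$.
The two cases look identical unless two queried labels draw the same member of the pool, which has probability at most $1/6$.
In the first case, the algorithm therefore reports at most $\ln(3\ell^2)$ at least half of the time.

\section{Conclusions}

We have constructed a lower bound on von Neumann entropy that is valid for arbitrary variational functions, can be sampled with polynomially many evaluations of them, and is tight for every mixed state.
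It lowers the quantum weight needed for tightness from $n-O(\log n)$ to two.
Finite-temperature VMC then has the same formal status as ground-state VMC: apart from an exponentially small offset, its systematic error comes only from the quality of the variational functions.

The price is a larger set of functions to optimize.
In the worst case they have $O(n^3)$ input bits and no compact representation, and the variance bound is a polynomial of high degree.
We have not tested the method numerically.
Its practical value depends on whether interacting systems of physical interest have short certificates that can be learned.
Since every certificate gives a valid bound, this can be explored by starting with short layouts and lengthening them while the free energy decreases.

\begin{thebibliography}{99}
\bibitem{McMillan} W. L. McMillan, Phys. Rev. \textbf{138}, A442 (1965).
\bibitem{CarleoTroyer} G. Carleo and M. Troyer, Science \textbf{355}, 602 (2017).
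\bibitem{Sharir} O. Sharir, Y. Levine, N. Wies, G. Carleo, and A. Shashua, Phys. Rev. Lett. \textbf{124}, 020503 (2020).
\bibitem{WuWangZhang} D. Wu, L. Wang, and P. Zhang, Phys. Rev. Lett. \textbf{122}, 080602 (2019).
\bibitem{Moussa} J. E. Moussa, arXiv:2003.04171.
\bibitem{LuGiudiceCirac} S. Lu, G. Giudice, and J. I. Cirac, arXiv:2401.14243.
\bibitem{MartynSwingle} J. Martyn and B. Swingle, Phys. Rev. A \textbf{100}, 032107 (2019).
\bibitem{betaVQE} J.-G. Liu, L. Mao, P. Zhang, and L. Wang, arXiv:1912.11381.
\bibitem{XieZhangWang} H. Xie, L. Zhang, and L. Wang, arXiv:2105.08644.
\bibitem{Cochran} S. Cochran, J. Stokes, and S. Veerapaneni, arXiv:2612.35727.
\bibitem{Kim} I. H. Kim, arXiv:1709.07828.
\bibitem{Goldfeld} Z. Goldfeld, D. Patel, S. Sreekumar, and M. M. Wilde, arXiv:2307.01171.
\bibitem{BarberAgakov} D. Barber and F. Agakov, Adv. Neural Inf. Process. Syst. \textbf{16} (2003).
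\bibitem{Jonsson} B. J\'onsson, B. Bauer, and G. Carleo, arXiv:1808.05232.
\bibitem{WangFu} T. Wang and L. Fu, arXiv:2606.08707.
\bibitem{McClean} J. R. McClean, J. A. Parkhill, and A. Aspuru-Guzik, Proc. Natl. Acad. Sci. USA \textbf{110}, E3901 (2013).
\bibitem{Lawrence} S. Lawrence, A. Shelby, and Y. Yamauchi, arXiv:2406.02451.
\bibitem{VandenNest} M. Van den Nest, arXiv:0911.1624.
\bibitem{BFL} L. Babai, L. Fortnow, and C. Lund, Comput. Complex. \textbf{1}, 3 (1991).
\bibitem{Shende} V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst. \textbf{25}, 1000 (2006).
\bibitem{AK} S. Aaronson and G. Kuperberg, Theory Comput. \textbf{3}, 129 (2007).
\bibitem{OpenAI} OpenAI, \textit{Polynomial-Time Unitary Synthesis from a Boolean Oracle}, preprint, \url{https://github.com/openai/math} (October 2026).
\bibitem{Berry} D. W. Berry, A. S. Rawat, S. Simon, and G. H. Low, arXiv:2612.20543.
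\bibitem{Cao} C. Cao, arXiv:2610.06551.
\bibitem{YuanZiZhang} P. Yuan, W. Zi, and S. Zhang, arXiv:2610.07010.
\bibitem{Wilde} M. M. Wilde, \textit{Quantum Information Theory}, 2nd ed. (Cambridge University Press, Cambridge, 2017).
\bibitem{Vartiainen} J. J. Vartiainen, M. M\"ott\"onen, and M. M. Salomaa, Phys. Rev. Lett. \textbf{92}, 177902 (2004).
\bibitem{OAA} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, Phys. Rev. Lett. \textbf{114}, 090502 (2015).
\bibitem{Audenaert} K. M. R. Audenaert, J. Phys. A \textbf{40}, 8127 (2007).
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. (N. Y.) \textbf{57}, 79 (1970).
\bibitem{TerhalDiVincenzo} B. M. Terhal and D. P. DiVincenzo, Phys. Rev. A \textbf{65}, 032325 (2002).
\bibitem{BravyiGosset} S. Bravyi and D. Gosset, Commun. Math. Phys. \textbf{356}, 451 (2017).
\bibitem{HLSW} P. Hayden, D. Leung, P. W. Shor, and A. Winter, Commun. Math. Phys. \textbf{250}, 371 (2004).
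\bibitem{Meckes} E. S. Meckes, \textit{The Random Matrix Theory of the Classical Compact Groups} (Cambridge University Press, Cambridge, 2019).
\bibitem{AlhejjiSmith} M. A. Alhejji and G. Smith, arXiv:1909.00787.
\end{thebibliography}
\end{document}
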